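\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\n}{\mathbf{n}}
\newcommand{\reals}{\mathbb{R}}
\DeclareMathOperator{\Comb}{Comb}
\DeclareMathOperator{\Cyc}{Cyc}

\begin{document}
\title[The branching rule via disconnected graphs]
{The branching rule for partition complexes via disconnected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Arone's decomposition of the
partition complex $|\Pi_n|$ under a Young subgroup. We replace partitions by
disconnected graphs and sort the graphs using distances to a fixed set of
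vertices. This eliminates one factor of the Young subgroup, and the theorem
follows by induction.
\end{abstract}
\maketitle

\section{Introduction}

Write $\Pi_n$ for the poset of those partitions of $\n=\{1,\ldots,n\}$ that
have more than one block and fewer than $n$ blocks. For $n\ge3$, its
realization $|\Pi_n|$ has the homotopy type of a wedge of $(n-1)!$ spheres of
dimension $n-3$. This description ignores the action of $\Sigma_n$.
Arone~\cite{arone} found one that respects the action of a Young subgroup
$\Sigma_{n_1}\times\cdots\times\Sigma_{n_k}$, and the purpose of this paper is
to give an elementary proof of his result.

The multiplicities in the decomposition are the numbers
\begin{equation}\label{eq: witt}
b(n_1,\ldots,n_k)=\frac1n\sum_{d\mid\gcd(n_1,\ldots,n_k)}\mu(d)
\binom{n/d}{n_1/d,\ldots,n_k/d},
\end{equation}
where $n=n_1+\cdots+n_k$. They are the ranks of the multihomogeneous parts of a
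free Lie algebra~\cite{witt}, but for us they will count necklaces.

\begin{theorem}[{\cite[Theorem 1.2]{arone}}]\label{thm: main}
Let $n_1,\ldots,n_k$ be positive integers with sum $n$ and greatest common
divisor $g$, and let $G=\Sigma_{n_1}\times\cdots\times\Sigma_{n_k}$. Then there
is a $G$-equivariant homotopy equivalence
\[
|\Pi_n|\longrightarrow\bigvee_{d\mid g}\
\bigvee_{b(\frac{n_1}d,\ldots,\frac{n_k}d)}
G_+\wedge_{\Sigma_d}\bigl(S^{n-d-1}\wedge|\Pi_d|^\diamond\bigr).
\]
\end{theorem}

The notation is as follows. Call an action of $\Sigma_d$ on a finite set
\emph{diagonal} if it is isomorphic to a disjoint union of copies of the
standard action on $\{1,\ldots,d\}$. For $d\mid g$, we embed $\Sigma_d$ in $G$
so that it acts diagonally on $\n$. Any two such embeddings are conjugate in
$G$, since they give isomorphic actions on each $G$-orbit. The induced
$G$-space therefore does not depend on the choice.

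For a finite nonempty set $A$, let $S^A$ and $S^{A-1}$ be the one-point
compactifications of $\reals^A$ and of its quotient by the constant functions.
The sphere $S^{n-d-1}$ in the theorem is $S^{A-1}$ for a diagonal
$\Sigma_d$-set $A$ of size $n-d$. The symbol $X^\diamond$ stands for the
unreduced suspension, based at one pole, so $\emptyset^\diamond=S^0$. We
abbreviate
\[
X_{n,d}=S^{n-d-1}\wedge|\Pi_d|^\diamond.
\]
As in~\cite{arone}, $X_{n,1}$ means $S^{n-3}$.

Two cases of the theorem hold by convention. If $k=1$, the only summand has
$d=n$ and is read as the join $S^{-1}*|\Pi_n|=|\Pi_n|$. If $n=k=2$, both sides
are read as the empty space $S^{-1}$. So we assume that $k\ge2$ and $n\ge3$.
In this range our equivalence is pointed.

The proof has a single topological step. Suppose that a finite set $I$ is split
as $A\sqcup B$. A \emph{comb} is a graph on the vertex set $I$ in which each
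component is a path that starts at an element of $B$, its \emph{root}, and has
all its other vertices in $A$. A path may consist of its root alone. Let
$\Comb(A,B)$ be the set of combs, and define $\Pi_I$ in the same way as $\Pi_n$.

\begin{proposition}\label{prop: elimination}
Let $I=A\sqcup B$, with $A\ne\emptyset$ and $|B|\ge2$. There is a
$\Sigma_A\times\Sigma_B$-equivariant homotopy equivalence
\[
|\Pi_I|\longrightarrow\Comb(A,B)_+\wedge S^{A-1}\wedge|\Pi_B|^\diamond
\]
that sends every partition having $A$ as a block to the basepoint.
\end{proposition}

To deduce the theorem, we take $A$ to be a smallest orbit of $G$. The
stabilizer of a comb is then a Young subgroup of $\Sigma_B$, so induction
applies. The summands are easy to keep track of, because cyclic orders obey the
same recursion: a cyclic order on $I$ amounts to a comb together with a cyclic
order on $B$. We get one summand for each $G$-orbit of cyclic orders.

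\begin{example}
Let $A=\{1,2\}$, $B=\{3,4\}$ and $G=\Sigma_2\times\Sigma_2$, so that
$|\Pi_B|^\diamond=S^0$. There are six combs. In four of them, $1$ and $2$ lie on
the same path, and these form a free orbit. The other two form an orbit whose
stabilizer is the diagonal $\Sigma_2$, which acts on the circle $S^{A-1}$ by a
reflection. Hence
$|\Pi_4|\simeq(G_+\wedge S^1)\vee(G_+\wedge_{\Sigma_2}S^{A-1})$, which is
Theorem~\ref{thm: main} in this case.
\end{example}

A weak, stable form of the theorem goes back to Arone and
Kankaanrinta~\cite{AK}. The proof in~\cite{arone} constructs a collapse map,
uses the algebraic Hilton--Milnor theorem and Barcelo's description of the Lie
representation to show that it is a cohomology isomorphism, and then analyzes
the fixed points of all the isotropy groups.

The closest earlier work is the second proof, due to Arone and
Brantner~\cite{AB}. They introduce orthogonality fans on a lattice and use
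equivariant discrete Morse theory to prove a Complementary Collapse theorem for
them, which extends the complementation formula of Bj\"orner and
Walker~\cite{BW}. They then construct a fan on the partition lattice and match
its orthogonal chains with labelled powers of Lyndon words. The statement of
Proposition~\ref{prop: elimination} is also theirs. In different notation it is
their Symmetry Breaking theorem, which they obtain as another consequence of
Complementary Collapse. Our contribution is a direct proof of that proposition
by straight-line homotopies, together with a short passage from it to
Theorem~\ref{thm: main}. The argument needs no Lie algebras, homology, fixed
point calculations, Morse theory, fans or Lyndon words.

Several of the ingredients are classical. The complex of disconnected graphs
comes from Vassiliev~\cite{vassiliev}; see also~\cite{lehmann} for its
equivariant comparison with $\Pi_n$. Sorting graphs by distances from a root,
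with the edges inside a layer left free, is an idea from Penrose's work on
cluster expansions~\cite{penrose}. Penrose goes on to select a spanning tree
using an order on the vertices. We omit that step, and this keeps the
construction equivariant. Removing one letter at a time is the scheme of Lazard
elimination (see~\cite{reutenauer}), and forms of it occur in both~\cite{arone}
and~\cite{AB}.

\begin{remark}
Arone and Brantner also show that their equivalence is a simple homotopy
equivalence, and they relate it to the spectral Lie operad. These refinements
are not part of Theorem~\ref{thm: main}. We do not address them, nor do we
compare our map with the maps of~\cite{arone,AB}.
\end{remark}

\subsubsection*{Organization of the paper}
Section~\ref{sec: prelim} collects standard facts about equivariant homotopy,
graphs and necklaces. Proposition~\ref{prop: elimination} is proved in
Section~\ref{sec: combs}, and Theorem~\ref{thm: main} in
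Section~\ref{sec: main}. In Section~\ref{sec: fixed} we read off the homotopy
types of fixed point spaces from the proposition.

\section{Preliminaries}\label{sec: prelim}

\subsection{Equivariant topology}
Groups and simplicial complexes are finite. The empty set counts as a simplex,
and we use the same letter for a complex and its realization. After barycentric
subdivision, a simplicial complex with an action of $G$ is a $G$-CW complex. A
\emph{$G$-equivalence} is an equivariant homotopy equivalence, and a space is
\emph{$G$-contractible} if it is $G$-equivalent to a point.

We use three standard consequences of the homotopy extension property. They are
\cite[0.17, 0.20 and 0.19]{hatcher}, whose proofs apply unchanged to $G$-maps.
Let $(K,N)$ be a $G$-CW pair.
\begin{enumerate}
\item[(E1)] If $N$ is $G$-contractible, then $K\to K/N$ is a $G$-equivalence.
\item[(E2)] If the inclusion $N\to K$ is a $G$-equivalence, then $N$ is an
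equivariant strong deformation retract of $K$. In particular this holds if $N$
and $K$ are both $G$-contractible.
\item[(E3)] A $G$-equivalence of pointed $G$-CW complexes that preserves
basepoints is a pointed $G$-equivalence.
\end{enumerate}
The contractions in Section~\ref{sec: combs} all come from the following lemma.

\begin{lemma}\label{lem: cone}
Let $G$ act on a simplicial complex $K$. Let $p\colon K\to K$ be an equivariant
simplicial map, and let $R$ be a nonempty invariant set of vertices. Suppose
that $\sigma\cup p(\sigma)$ and $p(\sigma)\cup R$ are simplices of $K$ whenever
$\sigma$ is. Then $K$ is $G$-contractible.
\end{lemma}
\begin{proof}
Move each point $x$ along a straight line to $p(x)$, and from there along a
straight line to the barycenter of $R$.
\end{proof}
When the hypothesis holds with $p$ the identity, we call $K$ a \emph{cone with
apex $R$}.

\subsection{Partitions and graphs}
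We identify a graph on the vertex set $I$ with its set of edges, each edge being
a two-element subset of $I$. For $|I|\ge2$, let $D_I$ be the simplicial complex
whose simplices are the disconnected graphs on $I$. For a partition $\lambda$,
let $\Gamma_\lambda$ be the union of the complete graphs on its blocks.

\begin{lemma}\label{lem: graphs}
The assignment $\lambda\mapsto\Gamma_\lambda$ induces a $\Sigma_I$-equivalence
$|\Pi_I|\to D_I$.
\end{lemma}
\begin{proof}
Order partitions so that finer ones are smaller; the direction does not affect
$|\Pi_I|$. The barycentric subdivision of $D_I$ is the realization of the poset
$P$ of nonempty disconnected graphs. Taking components gives an equivariant
poset map $\pi\colon P\to\Pi_I$, with $\pi(\Gamma_\lambda)=\lambda$ and
$\Gamma\subseteq\Gamma_{\pi(\Gamma)}$. These inclusions define an equivariant
poset map $P\times\{0<1\}\to P$, whose realization is the required homotopy.
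\end{proof}

\subsection{Necklaces}
A \emph{colored set} is a finite set $I$ divided into nonempty color classes.
Its \emph{Young subgroup} $G\subseteq\Sigma_I$ consists of the permutations that
preserve each class. Let $\Cyc(I)\subseteq\Sigma_I$ be the set of cycles of
length $|I|$, that is, of cyclic orders on $I$. The group $G$ acts on it by
conjugation. We denote stabilizers by subscripts.

\begin{lemma}\label{lem: necklaces}
Let the color classes have sizes $n_1,\ldots,n_k$, with sum $n$ and greatest
common divisor $g$. Then $|G_c|$ divides $g$ for all $c\in\Cyc(I)$. For
$d\mid g$, the number of orbits $[c]$ with $|G_c|=d$ is
$b(\frac{n_1}d,\ldots,\frac{n_k}d)$.
\end{lemma}
\begin{proof}
Reading the colors along a cycle identifies $\Cyc(I)/G$ with the set of rotation
classes of words in which each letter $i$ occurs $n_i$ times. The centralizer of
$c$ in $\Sigma_I$ is generated by $c$, so $G_c$ is the group of rotations that
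fix the word. It has order $d$ exactly when the word is $u^d$ with $u$
primitive, meaning that $u$ is not a proper power. In that case $d\mid g$, the
rotation classes of $u$ and $u^d$ determine each other, and each contains $n/d$
words.

So the number we want is $a(\frac{n_1}d,\ldots,\frac{n_k}d)$, where $a$ counts
rotation classes of primitive words with given letter multiplicities. Counting
all words gives
\[
\binom{n}{n_1,\ldots,n_k}=\sum_{d\mid g}\frac nd\,
a\Bigl(\frac{n_1}d,\ldots,\frac{n_k}d\Bigr).
\]
This holds for all $n_1,\ldots,n_k$, so M\"obius inversion shows that $a$ is
given by~\eqref{eq: witt}.
\end{proof}

\section{From graphs to combs}\label{sec: combs}

In this section $I=A\sqcup B$, with $A\ne\emptyset$ and $|B|\ge2$. We put
$n=|I|$ and $G=\Sigma_A\times\Sigma_B$. Given a graph $\Gamma$ on $I$, define the
\emph{height} $h_\Gamma(x)$ of a vertex $x$ to be its distance from $B$ in
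$\Gamma$. The height is infinite if no path joins $x$ to $B$.

Let $Z\subseteq D_I$ be the subcomplex of graphs that have a vertex of infinite
height, and let
\[
Y=Z\cup\{V\cup H\mid V\in\Comb(A,B),\ H\in D_B\}.
\]
Each graph $V\cup H$ here is disconnected, and deleting an edge of $V$ from it
gives a graph in $Z$. Hence $Y$ is an invariant subcomplex of $D_I$. We first
identify $Y$ and then retract $D_I$ onto it.

\begin{lemma}\label{lem: quotient}
The map $Y\to Y/Z$ is a $G$-equivalence, and there is an equivariant
homeomorphism
\[
Y/Z\cong\Comb(A,B)_+\wedge S^{A-1}\wedge D_B^\diamond.
\]
\end{lemma}
\begin{proof}
The empty graph lies in $Z$, and adding edges inside $B$ does not change
heights. So $Z$ is a cone whose apex is the set of all edges inside $B$, and
(E1) gives the first assertion.

The quotient $Y/Z$ is the one-point compactification of the space
$Y\setminus Z$. This space is the disjoint union, over the combs $V$, of the
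product of the open simplex with vertex set $V$ and the open cone on $D_B$. (The
cone on the empty space is a point.) Sending each edge of $V$ to its higher
endpoint identifies $V$ with $A$. Logarithms of barycentric coordinates then
identify the open simplex with $\reals^A$ modulo constants. Finally, the open
cone on $D_B$ compactifies to $D_B^\diamond$. All these identifications are
equivariant.
\end{proof}

For a graph $\Gamma\in D_I\setminus Z$, define the \emph{frame} of $\Gamma$ to be
the subgraph $V$ of edges whose endpoints have different heights. For such a $V$,
let $E_V$ be the set of all two-element subsets $\{x,y\}\subseteq I$ with
$h_V(x)=h_V(y)$, and put
\[
\rho(V)=|V|-n^2\sum_{x\in I}h_V(x),
\]
where $|V|$ is the number of edges.

\begin{lemma}\label{lem: frames}
Let $\Gamma\in D_I\setminus Z$ have frame $V$.
\begin{enumerate}
\item We have $h_V=h_\Gamma$. The graphs in $D_I\setminus Z$ with frame $V$ are
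exactly the disconnected graphs $V\cup H$ with $H\subseteq E_V$.
\item If $\Gamma'\subseteq\Gamma$ lies outside $Z$ and has frame $V'\ne V$, then
$\rho(V')<\rho(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A shortest path to $B$ in $\Gamma$ uses only edges of $V$. Thus
$h_V=h_\Gamma$ and $\Gamma\setminus V\subseteq E_V$. Conversely, let
$H\subseteq E_V$. The function $h_V$ vanishes on $B$ and changes by at most one
along each edge of $V\cup H$, so $h_{V\cup H}\ge h_V$. The opposite inequality is
clear. Hence $V\cup H$ has frame $V$.

(2) We have $h_{\Gamma'}\ge h_\Gamma$. If the two functions are equal, then
$V'\subsetneq V$. Otherwise the sum of the heights goes up by at least one, and
this suffices because $|V'|<n^2$.
\end{proof}

\begin{lemma}\label{lem: retract}
The complex $Y$ is an equivariant strong deformation retract of $D_I$.
\end{lemma}
\begin{proof}
For an integer $r$, let $F_r$ consist of $Y$ and all graphs in $D_I\setminus Z$
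whose frame $V$ has $\rho(V)\le r$. By Lemma~\ref{lem: frames}(2), $F_r$ is an
invariant subcomplex. It equals $Y$ for $r\ll0$ and $D_I$ for $r\gg0$. So it is
enough to retract $F_r$ onto $F_{r-1}$.

For a frame $V$ with $\rho(V)=r$, consider the subcomplex of $F_r$ generated by
the graphs with frame $V$. By Lemma~\ref{lem: frames}(1) it is
\[
K_V=\{U\cup H\mid U\subseteq V,\ H\subseteq E_V,\
V\cup H\text{ is disconnected}\}.
\]
Let $N_V=K_V\cap F_{r-1}$. A simplex $U\cup H$ with $U\ne V$ cannot have frame
$V$, so it lies in $F_{r-1}$ by Lemma~\ref{lem: frames}(2). A simplex $V\cup H$
does have frame $V$, so it lies in $F_{r-1}$ exactly when it lies in $Y$. Thus,
for a simplex $U\cup H$ of $K_V$,
\begin{equation}\label{eq: N}
U\cup H\in N_V\iff U\ne V,\text{ or $V$ is a comb and }H\in D_B.
\end{equation}

The complex $K_V$ is a cone with apex $V$, so it is $G_V$-contractible. We claim
that $N_V$ is $G_V$-contractible as well. Granting this, use (E2) to choose a
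$G_V$-equivariant strong deformation retraction of $K_V$ onto $N_V$ for one $V$
in each $G$-orbit, and transport it to the rest of the orbit. The complex $F_r$
is the union of $F_{r-1}$ and the $K_V$, and distinct $K_V$ meet only inside
$F_{r-1}$. So these retractions fit together to give the one we need. There are
two cases of the claim.

\smallskip
\emph{Case 1: some component of $V$ has two vertices of the same height.}
Let $R$ be the set of all pairs in $E_V$ whose two elements lie in the same
component of $V$. It is nonempty and $G_V$-invariant, and adding it to a graph
$V\cup H$ does not change the components. Since $V$ is not a comb,
\eqref{eq: N} shows that $N_V$ is a cone with apex $R$.

\smallskip
\emph{Case 2: no component of $V$ has two vertices of the same height.}
Edges of $V$ join consecutive heights, and every vertex of height $j>0$ has a
neighbor of height $j-1$. Hence $V$ is a comb. The two elements of a pair in
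$E_V$ lie on different paths of the comb. Let $p$ send this pair to the pair of
roots of those paths, and let $p$ fix each edge of $V$. This map is
$G_V$-equivariant.

Let $\sigma=U\cup H$ be a simplex of $N_V$. The graph $V\cup H\cup p(H)$ has the
same components as $V\cup H$, so it is disconnected. In particular
$p(H)\in D_B$. Now~\eqref{eq: N} shows that
$p(\sigma)\cup V=V\cup p(H)$ lies in $N_V$. It also shows that
$\sigma\cup p(\sigma)=U\cup H\cup p(H)$ lies in $N_V$: either $U\ne V$, or else
$H\in D_B$ and then $p(H)=H$. So $p$ is a simplicial self-map of $N_V$, and
Lemma~\ref{lem: cone} applies with $R=V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: elimination}]
Lemmas~\ref{lem: graphs}, \ref{lem: retract} and~\ref{lem: quotient} give
$G$-equivalences
\[
|\Pi_I|\to D_I\to Y\to Y/Z\cong\Comb(A,B)_+\wedge S^{A-1}\wedge D_B^\diamond,
\]
and Lemma~\ref{lem: graphs} lets us replace $D_B$ by $|\Pi_B|$. If $A$ is a block
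of $\lambda$, then $\Gamma_\lambda\in Z$, so $\lambda$ goes to the basepoint.
\end{proof}

\section{Proof of the main theorem}\label{sec: main}

By Lemma~\ref{lem: necklaces}, the following statement is equivalent to
Theorem~\ref{thm: main}.

\begin{theorem}\label{thm: cycles}
Let $I$ be a colored set with $n\ge3$ elements and at least two colors, and let
$G$ be its Young subgroup. There is a $G$-equivalence
\[
|\Pi_I|\longrightarrow\bigvee_{[c]\in\Cyc(I)/G}G_+\wedge_{\Sigma_d}X_{n,d},
\]
where in each summand $d=|G_c|$ and $\Sigma_d\subseteq G$ acts diagonally on $I$.
\end{theorem}

\begin{proof}
We use induction on $n$. Let $A$ be a color class of smallest size, let
$B=I\setminus A$, and put $m=|B|$. Then $2\le m<n$. Sorting the combs in
Proposition~\ref{prop: elimination} into orbits, we get a $G$-equivalence
\begin{equation}\label{eq: spaces}
|\Pi_I|\longrightarrow\bigvee_{[V]\in\Comb(A,B)/G}
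G_+\wedge_{G_V}\bigl(S^{A-1}\wedge|\Pi_B|^\diamond\bigr).
\end{equation}

Cut a cycle $c\in\Cyc(I)$ just before each element of $B$. The pieces are the
paths of a comb $V$, and the order in which their roots occur is a cycle
$e\in\Cyc(B)$. This is an equivariant bijection
$\Cyc(I)\cong\Comb(A,B)\times\Cyc(B)$. Therefore
\begin{equation}\label{eq: cycles}
\Cyc(I)/G\cong\coprod_{[V]\in\Comb(A,B)/G}\Cyc(B)/G_V,
\qquad G_c=(G_V)_e.
\end{equation}

Fix a comb $V$. Recolor each element of $B$ by the pair consisting of its old
color and the length of its path in $V$. A permutation of $B$ extends to an
element of $G_V$ exactly when it preserves the new colors, and the extension is
unique. So $G_V$ is identified with the Young subgroup of the recolored set $B$.
For each $j$, taking roots identifies the set of vertices of height $j$,
equivariantly, with a $G_V$-invariant subset of $B$. Consequently, \emph{if
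$\Sigma_d\subseteq G_V$ acts diagonally on $B$, then it acts diagonally on $A$
and on $I$.}

In view of this and of~\eqref{eq: spaces} and~\eqref{eq: cycles}, it remains to
find a pointed $G_V$-equivalence
\begin{equation}\label{eq: goal}
S^{A-1}\wedge|\Pi_B|^\diamond\simeq
\bigvee_{[e]\in\Cyc(B)/G_V}(G_V)_+\wedge_{\Sigma_d}X_{n,d},
\end{equation}
where $d=|(G_V)_e|$ and $\Sigma_d\subseteq G_V$ acts diagonally on $B$. There are
three cases. Only the first two occur when $n=3$, so they also start the
induction.

\smallskip
\emph{Case 1: the recolored set $B$ has one color.}
Then $G_V\cong\Sigma_m$ acts transitively on $\Cyc(B)$, with stabilizers of order
$m$, and it acts diagonally on $A$. Both sides of~\eqref{eq: goal} are $X_{n,m}$.

\smallskip
\emph{Case 2: it has two colors and $m=2$.}
Then $G_V$ is trivial, $\Cyc(B)$ has one element, and $|\Pi_B|^\diamond=S^0$.
Both sides are $S^{n-3}=X_{n,1}$.

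\smallskip
\emph{Case 3: it has at least two colors and $m\ge3$.}
The induction hypothesis gives a $G_V$-equivalence
\[
|\Pi_B|\longrightarrow W=\bigvee_{[e]\in\Cyc(B)/G_V}
(G_V)_+\wedge_{\Sigma_d}X_{m,d}.
\]
By (E1) and (E3), collapsing the arc over the basepoint of $W$ is a pointed
$G_V$-equivalence $W^\diamond\to S^1\wedge W$. Since
$S^{A-1}\wedge S^1\cong S^A$, we obtain
\[
S^{A-1}\wedge|\Pi_B|^\diamond\simeq S^A\wedge W\cong
\bigvee_{[e]\in\Cyc(B)/G_V}(G_V)_+\wedge_{\Sigma_d}(S^A\wedge X_{m,d}).
\]
In each summand, $A$ is a diagonal $\Sigma_d$-set of size $n-m$. For any finite
nonempty $\Sigma_d$-set $A'$ we have
$S^A\wedge S^{A'-1}\cong S^{(A\sqcup A')-1}$, because both underlying
representations are obtained from $\reals^{A\sqcup A'}$ by removing a trivial
line. Hence $S^A\wedge X_{m,d}\cong X_{n,d}$ for $d>1$. For $d=1$ the same
formula says that $S^{n-m}\wedge S^{m-3}\cong S^{n-3}$. This
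proves~\eqref{eq: goal}, and with it Theorems~\ref{thm: cycles}
and~\ref{thm: main}.
\end{proof}

\begin{remark}
The map just constructed sends every partition having $A$ as a block to the
basepoint. By (E3), it is a pointed $G$-equivalence when $|\Pi_I|$ is based at
$\{A,B\}$. The same holds for the partition into color classes, provided that
this partition is not discrete.
\end{remark}

\section{Application: fixed points}\label{sec: fixed}

Fixed point calculations are an input to the proof in~\cite{arone}. Here the
homotopy types found in \cite[Lemma 1.6 and Proposition 1.7]{arone} come out as
consequences. According to that paper, the first was found independently by
Hausmann and the second by Brantner.

\begin{corollary}
Let $G$ be any subgroup of $\Sigma_n$.
\begin{enumerate}
\item If the orbits of $G$ on $\n$ are not all isomorphic, then $|\Pi_n|^G$ is
contractible.
\item Let $n=ld$ with $l,d\ge2$. Suppose that $G$ is a transitive subgroup of a
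diagonally acting $\Sigma_d$, with centralizer $C$ in $\Sigma_d$. Then
$|\Pi_n|^G$ is homotopy equivalent to a wedge of $(l-1)!\,|C|^{l-1}$ copies of
$S^{l-2}\wedge(|\Pi_d|^G)^\diamond$.
\end{enumerate}
\end{corollary}
\begin{proof}
For an invariant splitting $\n=A\sqcup B$ with $A\ne\emptyset$ and $|B|\ge2$,
Proposition~\ref{prop: elimination} gives
\[
|\Pi_n|^G\simeq\bigl(\Comb(A,B)^G\bigr)_+\wedge S^{(A/G)-1}\wedge
(|\Pi_B|^G)^\diamond.
\]
In an invariant comb, every vertex has the same stabilizer as its root.

In case (1) we have $n\ge3$. Let $A$ be the union of all orbits of one
isomorphism type that occurs, with the type chosen to make $|A|$ smallest. Then
$|B|\ge2$ and there are no invariant combs.

In case (2), let $B$ be one orbit. In an invariant comb, the vertices of each
height form an orbit. So such a comb amounts to an ordering of the other $l-1$
orbits, together with an equivariant bijection from each of them to $B$. There
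are $(l-1)!\,|C|^{l-1}$ choices.
\end{proof}

\end{document}
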